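\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\title{\Large O-minimal structures on a prescribed real closed field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}

\newcommand\Q{\mathbf{Q}}
\newcommand\R{\mathbf{R}}
\newcommand\Ralg{\mathbf{R}_{\mathrm{alg}}}
\newcommand\E{\mathcal{E}}
\newcommand\eps{\varepsilon}
\newcommand\pf[1]{\noindent\textbf{Proof of #1.}}
\newcommand\fin{\hfill$\Box$\medskip}

\begin{document}
\maketitle

\begin{quote}
\textbf{Abstract.}
{\small We ask which real closed fields carry an o-minimal structure larger than the semialgebraic one. All those of countable cofinality do, in particular the countable ones and the Archimedean ones. In each uncountable cofinality there is one that does not. On the real algebraic numbers, the structure can be generated by the restrictions of a transcendental entire function.}
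\end{quote}

\begin{quote}
\textbf{R\'esum\'e.}
{\small Tout corps r\'eel clos de cofinalit\'e d\'enombrable admet une expansion o-minimale propre. Cet \'enonc\'e est faux en toute autre cofinalit\'e.}
\end{quote}

\section{Introduction.}

An expansion of a real closed field $K$ is \emph{o-minimal} if every subset of $K$ that it defines is a finite union of points and intervals. We call it \emph{proper} if it defines a subset of some $K^n$ that is not semialgebraic over $K$. We consider the following question: \emph{does every real closed field have a proper o-minimal expansion?} The field is prescribed and may not be enlarged.

For example, $\R$ can be expanded by the restricted analytic functions \cite{vdd1} or by the exponential \cite{w1}. Analytic structures also exist on Hahn fields \cite{dmm} and on the field of Puiseux series \cite{lr}. In these cases the field is large enough for the required series to have a sum. The field $\Ralg$ of real algebraic numbers is different. The Hermite--Lindemann theorem excludes the exponential and the sine on any interval, and the Gel'fond--Schneider theorem excludes the irrational powers.

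St\"ackel \cite{st} constructed transcendental entire functions that send algebraic numbers to algebraic numbers. Faber \cite{fa} obtained the same property for all the derivatives, and Marques and Moreira \cite{mm} for the preimages. An o-minimal structure on $\Ralg$ requires more. Every definable continuous function must have the intermediate value property there, so a simple root of an equation such as $f(f(x))=xf'(x)$ must also be algebraic.

The analogous question for ordered groups was studied by Laskowski and Steinhorn \cite{ls}, who showed that an o-minimal expansion of an Archimedean group embeds elementarily in one on $\R$. Wilkie \cite{w3} then constructed a proper o-minimal expansion of $(\Q,<,+)$. We know of no earlier general answer for fields.

\medskip

The answer depends on the \emph{cofinality} of $K$, the least cardinality of an unbounded subset. The cofinality is countable exactly when some sequence of positive elements tends to $0$. This holds for countable fields and for Archimedean fields.

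\begin{thm}\label{dichotomy}
i) Every real closed field of countable cofinality has a proper o-minimal expansion.

ii) For every uncountable regular cardinal $\kappa$, there is a real closed field of cofinality $\kappa$ that has no proper o-minimal expansion.
\end{thm}

A single structure serves all the Archimedean fields.

\begin{thm}\label{arch}
There is a function $H:\R\to\R$, not semialgebraic, such that $(\R,<,+,\cdot,H)$ is o-minimal and every real closed subfield of $\R$ is an elementary substructure.
\end{thm}

In this structure, a real number that is definable from $x_1,\dots,x_n$ is algebraic over $\Q(x_1,\dots,x_n)$. The function $H$ is piecewise polynomial away from $0$. For a countable subfield of $\R$, one can use instead a function that is algebraic on no interval.

\begin{thm}\label{entire}
Let $K$ be a countable real closed subfield of $\R$. There is a transcendental entire function $f$, with Taylor coefficients in $K$, such that $K$ is an elementary substructure of the o-minimal structure
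$$\R_f=\bigl(\R,<,+,\cdot,(f|_{[-n,n]})_{n\geq1}\bigr).$$
For $K=\Ralg$, the Taylor coefficients can be taken rational.
\end{thm}

Countability cannot be omitted from Theorem \ref{entire} (Remark \ref{sharp}). Part ii) of Theorem \ref{dichotomy} is an existence statement: some fields of uncountable cofinality do have proper o-minimal expansions, and we do not classify them.

\medskip

The closest earlier result to Theorem \ref{arch} is that of Le Gal and Rolin \cite{lgr}. They obtain an o-minimal structure on $\R$ from a piecewise polynomial function whose pieces accumulate at $0$ with increasing smoothness, and we take the shape of $H$ from their work. They use algebraically independent Taylor coefficients and quasianalytic algebras. Our coefficients must be rational and our field need be neither complete nor Archimedean, so we argue by semialgebraic transversality. Generic smooth functions on $\R$ were shown to generate o-minimal structures by Grigoriev \cite{gr}, who also uses transversality, and by Le Gal \cite{lg}. Our passage to a cell decomposition follows the last step of Wilkie's theorem of the complement \cite{w2}.

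\medskip

Section \ref{notation} fixes the notation. In Section \ref{main} we state and prove Theorem \ref{general}, which contains Theorem \ref{dichotomy} i) and Theorem \ref{arch}. Its proof uses one lemma of semialgebraic geometry, established in Section \ref{slices}. Section \ref{examples} constructs the function of Theorem \ref{entire} and the fields of Theorem \ref{dichotomy} ii).

\section{Notation.}\label{notation}

Over a real closed field, $|\cdot|$ is the Euclidean norm, $\|\cdot\|$ the operator norm, and $\overline X$ the closure of $X$. A set is \emph{compact} if it is closed and bounded, and \emph{thin} if its interior is empty. A map is \emph{open at a point} if it sends each neighbourhood of that point onto a neighbourhood of its image.

We use the basic properties of semialgebraic and o-minimal sets over a real closed field \cite{bcr,vdd2}: $C^1$ cell decomposition, definable choice, the implicit function theorem and Sard's theorem. Closures and finite unions of thin definable sets are thin. A continuous definable function on a compact definable set is uniformly continuous and has compact image. In an o-minimal expansion of a field, a definably closed subset is an elementary substructure.

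We write $R[u_0,\dots,u_i]$ for the divided difference of a function $R$, with repeated nodes allowed. Suppose that $R$ is $C^n$ on an open interval. For $i\leq n$, this divided difference is a value of $R^{(i)}/i!$ between the extreme nodes. For $i<n$, it is a $C^1$ function of the nodes, whose derivative in $u_j$ is $R[u_0,\dots,u_i,u_j]$. By Tarski's theorem, these facts hold for semialgebraic functions over any real closed field.

For $x=(x_1,\dots,x_q)$ we put $J^rR(x)=(R^{(j)}(x_i))_{1\leq i\leq q,\ 0\leq j<r}$. For $S\subset K^n\times K^m$ and a map $g$ from $U\subset K^n$ to $K^m$, the \emph{slice} of $S$ along $g$ is
$$S^g=\{z\in U;\ (z,g(z))\in S\}.$$

\section{The main theorem}\label{main}

\begin{thm}\label{general}
Let $K$ be a real closed field of countable cofinality. There are a countable real closed subfield $k$ and a function $H:K\to K$ such that

i) $H$ is not semialgebraic;

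ii) $(K,<,+,\cdot,H)$ is o-minimal;

iii) every real closed field between $k$ and $K$ is an elementary substructure.

\noindent If $K$ is Archimedean, one can take $k=\Ralg$.
\end{thm}

\begin{remark}
Assertions i) and ii) give Theorem \ref{dichotomy} i). The case $K=\R$ is Theorem \ref{arch}.
\end{remark}

The proof goes as follows. The function $H$ is a limit of semialgebraic functions $H_l$, and we work in an ultraproduct of the structures $(K,H_l)$. Near $0$, Hermite interpolation turns a condition on $H_l$ into a slice of a fixed semialgebraic set along an almost constant map. We choose the Taylor coefficients of $H$ so that all these slices are transverse. An induction on the dimension then gives a cell decomposition. Finally, we check that $K$ is definably closed in the ultraproduct.

The transversality statement is the following lemma, proved in Section \ref{slices}. What matters is that $t$ does not depend on the complexity of $g$.

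\begin{lemma}{Almost horizontal slices.}\label{slice}

Let $k\subset K$ be real closed fields. Let $S\subset K^n\times K^m$ be bounded and semialgebraic over $k$, with a finite partition into $C^1$ cells over $k$. Let $\rho\in k[z_1,\dots,z_n]$. There is a thin semialgebraic set $E(S)\subset K^m$ such that, for each $\gamma\in k^m\setminus E(S)$, some $t\in k$ with $0<t\leq1$ has the following property.

If $U\subset K^n$ is open and $g:U\to K^m$ is semialgebraic and $C^1$, with $|g-\gamma|<t$ and $\|dg\|\leq t/2$ on $U$, then

a) on each cell $N$ of $S$, the map $(z,w)\mapsto w-g(z)$ is a submersion at each of its zeros, so that $N^g$ is a $C^1$ manifold;

b) $(\overline S)^g$ is contained in the closure of $S^g$;

c) the restriction of $\rho$ to $(\overline S)^g$ has no local minimum with value in $(0,t)$.
\end{lemma}

\subsection{Choice of the parameters and construction of $H$.}\label{parameters}

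For $j\geq1$, fix an even function $\chi_j$ of class $C^j$ that equals $1$ on $[0,1]$, equals $0$ on $[2,+\infty)$, and is a polynomial with rational coefficients on $[1,2]$. Let $A_j\geq2$ be an integer bounding the absolute values of the derivatives of order at most $j$ of $x^j\chi_j(x)$.

Choose positive elements $a_0=1,a_1,a_2,\dots$ of $K$, tending to $0$, with
$$A_ja_j\leq2^{-j}a_{j-1}.$$
If $K$ is Archimedean, take them rational. Let $k$ be the real closure of $\Q(a_1,a_2,\dots)$ in $K$. Put $\varphi_j(x)=x^j\chi_j(x/a_j)$, so that $|\varphi_j^{(i)}|\leq A_ja_j^{j-i}$ for $i\leq j$.

We shall choose rational numbers $c_0=0,c_1,c_2,\dots$ in $[-1,1]$ and set
$$H_l=\sum_{j=1}^lc_j\varphi_j,\qquad H=\sum_{j\geq1}c_j\varphi_j.$$
All terms vanish at $0$, and outside any neighbourhood of $0$ only finitely many are nonzero. Whatever the $c_j$ are, for all $l$ and all $n\geq1$,
\begin{equation}\label{bound}
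H_l\ \text{is}\ C^n\ \text{on}\ (-a_{n-1},a_{n-1}),\quad\text{and}\quad|H_l^{(n)}|\leq A_n+1\ \text{there}.
\end{equation}
Indeed, on this interval $\varphi_j=x^j$ for $j<n$, while $|\varphi_n^{(n)}|\leq A_n$ and $|\varphi_j^{(n)}|\leq2^{-j}$ for $j>n$.

A \emph{pattern} consists of integers $p\geq0$ and $q,r\geq1$, together with a set
$$W\subset\{x\in K^q;\ |x|\leq1\}\times[-1,1]^p\times K^{qr}$$
that is semialgebraic over $k$. There are countably many patterns, and we treat them in turn.

Suppose that $c_0,\dots,c_{d-1}$ have been chosen and that $W$ is the next pattern. Put $m=qr$ and
$$P_w(X)=\sum_{j<d}c_jX^j+\sum_{i<m}w_iX^{d+i},\qquad
S=\{(x,y,w);\ w\in[-2,2]^m,\ (x,y,J^rP_w(x))\in W\}.$$
Partition $S$ into $C^1$ cells over $k$, and apply Lemma \ref{slice} with $z=(x,y)$ and $\rho=|x|^2$. The set $E(S)$ lies in the zero set of a nonzero polynomial. We can therefore choose
\begin{equation}\label{choice}
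\gamma=(c_d,\dots,c_{d+m-1})\in(\Q\cap(0,1])^m\setminus E(S),\qquad c_{d+m}=0.
\end{equation}
Let $t$ be given by the lemma for this $\gamma$. This process defines all the $c_j$, and it attaches data $d,m,S,\gamma,t$ to each pattern.

\begin{lemma}\label{interp}
For each pattern $W$ there is $b=b(W)\in k$, with $0<b<1$ and $b^2<t$, such that the following holds. For every $l\geq d+m$ there is a semialgebraic $C^1$ map $g_l$ on $\{|x|<b\}$ satisfying
$$g_l(0)=\gamma,\qquad|g_l-\gamma|<t,\qquad\|dg_l\|\leq t/2,$$
$$(x,y,J^rH_l(x))\in W\iff(x,y,g_l(x))\in S.$$
Moreover, $g_l(x)$ and $dg_l(x)$ are functions of $(x,J^{d+m+1}H_l(x))$ that are semialgebraic over $\Q$ and independent of $l$.
\end{lemma}

\pf{Lemma \ref{interp}}
Let $|x|<a_{d+m}$. Consider the Hermite interpolation polynomial of $H_l$ at the node $0$ taken $d$ times and the nodes $x_i$ each taken $r$ times. Since $H_l=\sum_{j\leq l}c_jX^j$ near $0$, this polynomial has the form $P_w$. Put $g_l(x)=w$. Then $J^rP_w(x)=J^rH_l(x)$.

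Let $n=d+m+1$ and $R=H_l-P_\gamma$. As $c_{d+m}=0$, the derivatives of $R$ of order less than $n$ vanish at $0$. By (\ref{bound}),
$$|R^{(i)}(u)|\leq(A_n+1)|u|\qquad(i<n,\ |u|<a_{d+m}).$$
The vector $g_l(x)-\gamma$ consists of the last $m$ coefficients of the interpolation polynomial of $R$. By Newton's formula, its coordinates and their first derivatives are fixed linear combinations, with coefficients in $\mathbf Z[x]$, of divided differences of $R$ of order less than $n$. Hence $g_l$ is $C^1$ and
$$|g_l(x)-\gamma|\leq B|x|,\qquad\|dg_l(x)\|\leq B|x|,$$
for an integer $B\geq1$ independent of $l$.

Take $b\in k$ with $0<b<a_{d+m}$ and $Bb\leq t/2$. The required bounds follow, and $g_l(x)\in[-2,2]^m$. For the last assertion, distinguish cases according to which nodes coincide. In each case the divided differences are rational functions of the nodes and of the derivatives of $H_l$ at the nodes. The derivatives at $0$ are the rational numbers $j!\,c_j$.
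\fin

\subsection{The auxiliary structure.}

The function $H_l$ is piecewise polynomial, so it has right-hand derivatives of all orders. Expand the ordered field $K$ by constants for the elements of $k$ and by symbols $h_0,h_1,\dots$ for $H_l$ and these derivatives. Let $M$ be the ultraproduct of these structures along a nonprincipal ultrafilter on the indices $l$. We embed $K$ diagonally in $M$; then $h_0$ extends $H$. We write $J^rh(x)=(h_j(x_i))_{i\leq q,\,j<r}$.

Every definable set in $M$ is an ultraproduct of semialgebraic sets. By \L o\'s's theorem, it has each first-order property common to all semialgebraic sets. We use this for the facts on thin and compact sets in Section \ref{notation}, for Sard's theorem, and for Lemma \ref{slice}. Note also that
\begin{equation}\label{outer}
\text{for $\beta\in k$, $\beta>0$, each $h_j$ is semialgebraic over $k$ on $\{0\}\cup\{|x|\geq\beta\}$.}
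\end{equation}

Let $\E$ be the family of subsets of the spaces $M^p$ defined by existential formulas, with no parameters outside $k$. It contains the sets semialgebraic over $k$. It is stable under finite unions, finite intersections, products and coordinate projections. After unnesting terms and using Tarski's theorem, each member of $\E$ takes the form
\begin{equation}\label{exist}
X=\{y;\ \exists x\in M^q,\ (x,y,J^rh(x))\in V\},
\end{equation}
with $V$ semialgebraic over $k$.

For a pattern $W$, let $g$ be the ultraproduct of the maps $g_l$, regarded as a function of $z=(x,y)$ on $\{|x|<b(W)\}$. By Lemma \ref{interp}, the graphs of $g$ and $dg$ belong to $\E$, and conclusions a), b), c) of Lemma \ref{slice} hold for $g$. Put
$$Y_W=S^g=\{(x,y);\ |x|<b(W),\ (x,y,J^rh(x))\in W\},\qquad Y'_W=Y_W\cap\{|x|\leq b(W)/2\}.$$
Write $\pi(x,y)=y$.

\begin{lemma}\label{cover}
Let $X\in\E$ be contained in $[-1,1]^p$. There are finitely many patterns $W$ such that
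$$X=\bigcup_W\pi(Y_W)=\bigcup_W\pi(Y'_W).$$
\end{lemma}

\pf{Lemma \ref{cover}}
Write $X$ as in (\ref{exist}). By adding a variable, we may assume that $x_1=0$ on $V$.

Let $\beta\in k$ be positive and let $I\subset\{1,\dots,q\}$ be nonempty. Impose $|x_i|\geq\beta$ for $i\notin I$, and eliminate these variables, as (\ref{outer}) allows. Impose also $|x_I|\leq1$ and $y\in[-1,1]^p$. This gives a pattern $W(\beta,I)$ in the variables $x_I,y$, with $\pi(Y_{W(\beta,I)})\subset X$.

Choose successively $1=\beta_0>\beta_1>\dots>\beta_{q+1}>0$ in $k$ so that
$$q\beta_{\nu+1}\leq b(W(\beta_\nu,I))/2\quad\text{for all }I.$$
Let $y\in X$, with witness $x$. One of the $q+1$ intervals $[\beta_{\nu+1},\beta_\nu)$ contains no $|x_i|$. For this $\nu$, put $I=\{i;\ |x_i|<\beta_{\nu+1}\}$. Then $1\in I$ and $(x_I,y)\in Y'_{W(\beta_\nu,I)}$.
\fin

\begin{lemma}\label{three}
Let $X\in\E$.

i) The closure of $X$ belongs to $\E$.

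ii) If $X\subset M^{p'}\times M^{p''}$, there is a thin set $D\subset M^{p'}$ in $\E$ such that the projection $X\to M^{p'}$ is open at every point not lying over $D$.

iii) If $X\subset M$ is thin, then $X$ is a finite subset of $k$.
\end{lemma}

\pf{Lemma \ref{three}}
Applying $u\mapsto u/(1+|u|)$ to each coordinate, we may assume $X\subset(-1,1)^p$. Take the patterns given by Lemma \ref{cover}. For each of them, Lemma \ref{slice} b) gives
\begin{equation}\label{incl}
\pi\bigl((\overline S)^g\bigr)\subset\overline X.
\end{equation}

i) The set $(\overline S)^g\cap\{|x|\leq b/2\}$ is compact, belongs to $\E$, and contains $Y'_W$. The union of the projections of these sets is closed and contains $X$. By (\ref{incl}), it equals $\overline X$.

ii) By Lemma \ref{slice} a), $X$ is a finite union of projections of manifolds $N^g$. Let $D$ be the union of the sets of critical values of the projections $N^g\to M^{p'}$. It is thin by Sard's theorem. Being a critical point is a condition on $(z,g(z),dg(z))$ that is semialgebraic over $k$, so $D\in\E$. A point of $X$ not lying over $D$ is the image of a point at which some $N^g\to M^{p'}$ is a submersion. Since $N^g\to X$ is continuous, the assertion follows.

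iii) Let $y\in X$, say $y\in\pi(Y'_W)$. The set $\overline X\subset M$ is thin, so all its points are isolated. By (\ref{incl}), the fibre of $(\overline S)^g$ over $y$ is open in $(\overline S)^g$.

This fibre meets $\{|x|\leq b/2\}$ in a nonempty compact set, so $|x|^2$ attains a minimum on it. This is a local minimum on $(\overline S)^g$, with value less than $t$. By Lemma \ref{slice} c), the value is $0$. Hence $(0,y,\gamma)\in\overline S$.

The set $\{u;\ (0,u,\gamma)\in\overline S\}$ is semialgebraic over $k$, and it is thin by (\ref{incl}). It is therefore a finite subset of $k$. Finitely many such sets cover $X$.
\fin

\subsection{The induction.}

In this subsection, a \emph{cell} is a cylindrical cell in $M^p$ built from continuous functions whose graphs belong to $\E$. Cells belong to $\E$. By \L o\'s's theorem they are locally closed and definably connected. A suitable coordinate projection maps a cell homeomorphically onto an open cell.

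The closed set $\overline C\setminus C$ belongs to $\E$ for every cell $C$. Indeed, if $C$ has base $C'$, this set is $\overline C\cap((\overline{C'}\setminus C')\times M)$, together with the bounding graphs when $C$ is a band. The claim follows from Lemma \ref{three} i) by induction. Thus each cell is a difference of two closed members of $\E$.

\begin{lemma}\label{cells}
For any closed subsets $X_1,\dots,X_s$ of $M^p$ belonging to $\E$, there is a cylindrical decomposition of $M^p$ into finitely many cells such that each $X_i$ is a union of cells.
\end{lemma}

\pf{Lemma \ref{cells}}
The case $p=0$ is trivial. Assume the lemma in dimensions at most $p$. It then applies in those dimensions to Boolean combinations of closed members of $\E$, and in particular to cells. Let $X_1,\dots,X_s\subset M^{p+1}$.

By Lemma \ref{three} ii) with $p''=0$, and then i), the boundaries of the $X_i$ lie in a closed thin set $Z\in\E$. Let $D_0\subset M^p$ be given by Lemma \ref{three} ii) for the projection $Z\to M^p$. Let $D_1$ and $D_2$ be the sets of $y$ such that $(y,0)$ lies in the closure of, respectively,
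$$\{(y',v-u);\ (y',u),(y',v)\in Z,\ u<v\}\quad\text{and}\quad\{(y',1/u);\ (y',u)\in Z,\ u\neq0\}.$$
Both belong to $\E$. They are thin by \L o\'s's theorem: over each open cell of a suitable decomposition, a thin semialgebraic set is a finite union of disjoint continuous graphs. Decompose $M^p$ compatibly with the closure of $D_0\cup D_1\cup D_2$, and let $C$ be a cell of this decomposition.

\medskip

\emph{Suppose that $C$ is open.} It then avoids the $D_i$. Near each point of $C$, the fibres of $Z$ are uniformly bounded and their points are uniformly separated. Moreover, $Z$ is closed and its projection is open over $C$. For a semialgebraic set, these properties imply that the number of points in the fibre is locally constant and that these points vary continuously. Hence, for each integer $n$, the set of $y\in C$ whose fibre has exactly $n$ points is open and closed in $C$.

Choosing coordinates one at a time, we find $y_0\in C$ with $\{y_0\}\in\E$. The fibre over $y_0$ is a thin member of $\E$, so it is finite by Lemma \ref{three} iii). It follows that $Z\cap(C\times M)$ is the union of the graphs of finitely many continuous functions $u_1<\dots<u_n$. These graphs belong to $\E$, since an existential formula can list all $n$ points of a fibre.

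The bands that they determine are connected and avoid the boundary of $X_i$. Each band is therefore contained in $X_i$ or disjoint from it. The sets $\{y\in C;\ (y,u_j(y))\in X_i\}$ belong to $\E$ and are closed in $C$. By induction, we can subdivide $C$ compatibly with them.

\medskip

\emph{Suppose that $C$ is not open.} Identify it, by a coordinate projection, with an open cell $C'\subset M^{p'}$, where $p'<p$. The images of the sets $X_i\cap(C\times M)$ are closed in $C'\times M$. Apply the induction hypothesis in dimension $p'+1$ to their closures and to $C'\times M$. Then pull the resulting cells back to $C\times M$.

\medskip

Finally, use the induction hypothesis to take a common refinement of all the base cells obtained.
\fin

\subsection{Conclusion.}

By Lemma \ref{cells}, the Boolean combinations of closed members of $\E$ are exactly the finite unions of cells. This family is thus stable under Boolean operations, products, permutations of coordinates and projections. It contains the points of $k$, the order, and the graphs of $+$, $\cdot$ and $h_0$. So every set definable over $k$ in $(M,<,+,\cdot,h_0)$ is a finite union of cells and belongs to $\E$. Taking fibres shows that this structure is o-minimal. The $h_j$ are definable in it.

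By Lemma \ref{three} iii), $k$ is definably closed. Let $K'$ be a real closed field between $k$ and $K$. By Zorn's lemma there is a maximal definably closed field $k'$ with $k\subset k'\subset K'$. Suppose that $y\in K'\setminus k'$. We show that every $u\in M$ definable over $k'\cup\{y\}$ is algebraic over $k'(y)$. The definable closure of $k'\cup\{y\}$ then lies in $K'$, contrary to maximality.

The singleton $\{u\}$ is a fibre of a set (\ref{exist}), taken over a tuple from $k'\cup\{y\}$. By definable choice, it has a witness $x_i=f_i(y)$, with each $f_i$ definable over $k'$. Since $y\notin k'$, it lies in an open interval with endpoints in $k'\cup\{\pm\infty\}$ on which each $f_i$ is continuous, and either identically zero or nowhere zero.

Since $a_n\to0$ in $K$, the point $y$ lies in a compact subinterval with endpoints in $k'$. On it, each nonzero $|f_i|$ has a positive minimum, which belongs to $k'$. Hence, for some $n$, every $x_i$ lies in $\{0\}\cup\{|x|\geq a_n\}$. Restricting the witnesses to this set and using (\ref{outer}), we see that $\{u\}$ is semialgebraic over $k'(y)$, as claimed.

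Thus every such $K'$, including $K$, is an elementary substructure of $M$. This proves ii) and iii).

By (\ref{choice}), infinitely many $c_j$ are nonzero. For such a $j$, the function $H$ is not $C^\infty$ near $a_j$, because $\varphi_j$ is not, while the sum of the other terms is polynomial there. A semialgebraic function of one variable is $C^\infty$ outside a finite set. This proves i).
\fin

\section{Almost horizontal slices}\label{slices}

We now prove Lemma \ref{slice}. All sets and maps in this section are semialgebraic.

\subsection{Lifting tangent vectors.}

Let $N\subset K^n\times(0,1]\times K^m$ be a $C^1$ manifold defined over $k$, with coordinates $(z,\eps,w)$, on which $z$ is bounded. Call a point of $N$, with tangent space $T$, \emph{$t$-good} if $d\eps\neq0$ on $T$ and there is a linear map $L:K^m\to K^n$ with
$$\|L\|\leq1/t,\qquad(Le,0,e)\in T\quad\text{for all }e\in K^m.$$
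The next lemma is a variant of the generic validity of Thom's condition $(a_f)$.

\begin{lemma}\label{lift}
There is a thin set $E\subset K^m$ such that, for each $\gamma\in k^m\setminus E$ and all small enough $t>0$ in $k$, every point of $N$ with $\eps<t$ and $|w-\gamma|<t$ is $t$-good.
\end{lemma}

\pf{Lemma \ref{lift}}
Let $G$ be the set of $(w,t)$, with $t>0$, such that some point of $N$ over $w$ has $\eps<t$ and is not $t$-good. Put $E=\{w;\ (w,0)\in\overline G\}$. Since $G$ is defined over $k$, it suffices to show that $E$ is thin.

Suppose that it is not. By cell decomposition, $G$ contains $V\times(0,t_0]$ for some $t_0>0$ and some compact box $V$ with nonempty interior. On this set choose semialgebraically a point $(z(w,t),\eps(w,t),w)$ of $N$ that is not $t$-good and has $\eps(w,t)<t$.

For fixed $w$, the positive function $t\mapsto\eps(w,t)$ tends to $0$ with $t$. It therefore has, near $0$, a continuous increasing inverse $s\mapsto\tau(w,s)$, with $\tau(w,0)=0$. Put $\zeta(w,s)=z(w,\tau(w,s))$. After shrinking $V$ and choosing $s_0>0$ small, we may assume that
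\begin{itemize}
\item $\tau$ is continuous on $V\times[0,s_0]$, since fibrewise continuity implies piecewise continuity (\cite{vdd2}, Chapter 6, \S2);
\item $\zeta$ is $C^1$ on $V\times(0,s_0]$;
\item one fixed entry of $\partial_w\zeta$ has the largest absolute value throughout $V\times(0,s_0]$.
\end{itemize}
The point $(\zeta(w,s),s,w)$ lies in $N$. So the vectors $(\partial_s\zeta,1,0)$ and $(\partial_w\zeta\cdot e,0,e)$ are tangent to $N$ there. As this point is not $\tau(w,s)$-good,
$$\|\partial_w\zeta(w,s)\|>1/\tau(w,s).$$
When $s\to0$, the chosen entry thus tends to infinity in absolute value, uniformly on $V$. By the mean value theorem, this contradicts the boundedness of $\zeta$.
\fin

\subsection{Proof of Lemma \ref{slice}.}

For $\eps>0$, let $S_\eps$ be the union, over the cells $N$ of $S$, of the sets of points of $\overline N$ at distance at least $\eps$ from $\overline N\setminus N$. (This is all of $N$ when $N$ is closed.) The sets $S_\eps$ are compact, they increase as $\eps$ decreases, and their union is $S$. Consider
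\begin{align*}
T_a&=\{(z,\eps,w);\ (z,w)\in S,\ 0<\eps<1\},\\
T_b&=\{(z,\eps,w);\ (z,w)\in S_\eps,\ 0<\eps<1\},\\
T_c&=\{(z,\eps,w);\ (z,w)\in\overline S,\ 0<\eps=\rho(z)<1\}.
\end{align*}
Partition each into finitely many $C^1$ manifolds over $k$. For $T_a$, use the products of the cells of $S$ with $(0,1)$. Let $E(S)$ be the union of the thin sets that Lemma \ref{lift} gives for these manifolds. For $\gamma\in k^m\setminus E(S)$, take $t\leq1$ suitable for all of them.

Put $F(z,w)=w-g(z)$ and $\Lambda=2(1+1/t)$. Consider a point of one of our manifolds with $z\in U$, $\eps<t$ and $|w-\gamma|<t$. There we have
$$dF(Le,0,e)=e-dg(Le),\qquad\|dg\circ L\|\leq1/2.$$
Hence, for every $e'\in K^m$, there is a tangent vector $v$ with
\begin{equation}\label{vector}
d\eps(v)=0,\qquad dF(v)=e',\qquad|v|\leq\Lambda|e'|.
\end{equation}
Since $d\eps\neq0$, the map $(F,\eps)$ is a submersion at this point. On $T_a$, this proves a). On $T_c$, it shows that $\eps=\rho$ can be decreased while keeping $F=0$, which proves c).

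For b), we use the minimization argument of Ekeland's variational principle. Let $z_0\in(\overline S)^g$ and $\xi_0=(z_0,g(z_0))$. Let $Q$ be a closed ball centred at $\xi_0$ and contained in $U\times\{|w-\gamma|<t\}$. Take $\xi_1\in S\cap Q$, and $\eps<t$ such that $\xi_1\in S_\eps$. Let $\xi$ minimize
$$\psi(\xi)=|F(\xi)|+\frac{|\xi-\xi_1|}{2\Lambda}$$
on $S_\eps\cap Q$. Then $|\xi-\xi_1|\leq2\Lambda|F(\xi_1)|$. By taking $\xi_1$ near $\xi_0$, we make $\xi$ as near $\xi_0$ as we wish, and in particular interior to $Q$.

Suppose that $F(\xi)\neq0$. Apply (\ref{vector}) on $T_b$ with $e'=-F(\xi)$. Since $d\eps\neq0$ on the tangent space and $d\eps(v)=0$, there is a $C^1$ curve $\xi(s)$ in $S_\eps$ that starts at $\xi$ with velocity $v$. For small $s>0$,
$$\psi(\xi(s))\leq\psi(\xi)-\tfrac12s|F(\xi)|+o(s),$$
contrary to minimality. So $F(\xi)=0$, and $S^g$ has points arbitrarily near $z_0$.
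\fin

\section{Construction of examples}\label{examples}

\subsection{Construction of the entire function $f$.}

Let $K\subset\R$ be countable and real closed. A \emph{system} is a list of $m$ polynomial equations over $K$ in $x\in\R^m$ and $J^rf(x)$, for some $m$ and $r$. For a given $f$, a solution is \emph{nonsingular} if the Jacobian determinant with respect to $x$ is nonzero there. Enumerate the systems as $\Sigma_1,\Sigma_2,\dots$

We use a series of St\"ackel's type, with zeros of increasing multiplicity so as to control derivatives, as in \cite{fa} and \cite{su}, \S5. Here the zeros are chosen at each step from the partial sum already constructed.

Put $f_1=1$ and $Q_0=1$. Suppose that $f_n$ and $Q_{n-1}$ have been defined in $K[z]$. For the polynomial $f_n$, the nonsingular solutions of $\Sigma_1,\dots,\Sigma_n$ are finite in number, and their coordinates lie in $K$. Choose a nonzero multiple $Q_n\in K[z]$ of $Q_{n-1}$ that vanishes to order at least $n$ at all these coordinates. Put
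$$f_{n+1}=f_n+\eps_nz^{1+\deg f_n}Q_n,$$
where $\eps_n$ is a nonzero rational number so small that $|f_{n+1}-f_n|\leq2^{-n}$ on the complex disc $|z|\leq n$.

The limit $f$ is entire and has Taylor coefficients in $K$. It is not a polynomial, so it is transcendental. If $K=\Ralg$, products of minimal polynomials allow us to take $Q_n\in\Q[z]$.

\begin{lemma}\label{nonsingular}
For this $f$, every nonsingular solution of a system has its coordinates in $K$.
\end{lemma}

\pf{Lemma \ref{nonsingular}}
Let $x$ be a nonsingular solution of $\Sigma_i$, and let $U$ be a neighbourhood containing no other solution. The $f_n$ converge to $f$ locally uniformly, with all their derivatives. So, for large $n$, the system $\Sigma_i$ for $f_n$ has a nonsingular solution $x^{(n)}\in U$, and $x^{(n)}\in K^m$.

If $n\geq\max(i,r)$, then $J^rf(x^{(n)})=J^rf_n(x^{(n)})$, because $Q_n$ divides every term of $f-f_n$. Hence $x^{(n)}$ is also a solution for $f$, and $x=x^{(n)}$.
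\fin

\pf{Theorem \ref{entire}}
The structure $\R_f$ is o-minimal by \cite{vdd1}. We use Gabrielov's theorem \cite{ga}: the ordered field $\R$, expanded by a family of restricted analytic functions closed under differentiation, is model complete.

Let $X\subset\R$ be nonempty and definable over $K$. By the Tarski--Vaught test, it suffices to show that $X$ meets $K$. By Gabrielov's theorem, $X$ has an existential definition over $K$ in the restrictions of $f$ and of its derivatives. Auxiliary variables remove the inequalities and the restrictions. Thus $X$ is a coordinate projection of the zero set $V\subset\R^m$ of an element of
$$\mathcal A=K[x_i,\ f^{(j)}(x_i);\ 1\leq i\leq m,\ j\geq0].$$
We find a nonsingular solution in $V$ by the usual desingularization argument (cf.\ \cite{w1}, \S5).

Take $x^0\in V$, and let $I\subset\mathcal A$ be the ideal of functions vanishing at $x^0$. Choose $g_1,\dots,g_e\in I$ whose differentials at $x^0$ form a basis of the real span of all $dg(x^0)$, $g\in I$. After renumbering, $\det(\partial g_i/\partial x_j)_{i,j\leq e}\neq0$ at $x^0$. Near $x^0$, the $g_i$ define an analytic manifold $N$ with coordinates $x_{e+1},\dots,x_m$.

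For $s>e$, let $D_sg$ be the Jacobian determinant of $(g_1,\dots,g_e,g)$ with respect to $(x_1,\dots,x_e,x_s)$. The $D_s$ are derivations of $\mathcal A$, and they span the tangent spaces of $N$ near $x^0$. By the choice of the $g_i$, they preserve $I$. So every element of $I$ vanishes to infinite order along $N$ at $x^0$. By analyticity, $N\subset V$ near $x^0$.

Fix $x_{e+1},\dots,x_m$ at nearby rational values. This gives a point of $V$ that is a nonsingular solution of a system. By Lemma \ref{nonsingular}, it lies in $K^m$.
\fin

\subsection{Construction of a field with no proper o-minimal expansion.}

Let $\kappa$ be an uncountable regular cardinal. We use the completion $\widehat F$ of an ordered field $F$ \cite{scott}. It is the unique extension in which $F$ is dense and in which every cut whose two sides come arbitrarily close is realized. It is real closed when $F$ is.

Construct a chain of real closed fields $(F_\alpha)_{\alpha<\kappa}$ as follows. Put $F_{<0}=\R$, and $F_{<\alpha}=\bigcup_{\beta<\alpha}F_\beta$ for $\alpha>0$. Let $\mu_\alpha$ be the cardinality of $F_{<\alpha}$. Take for $F_\alpha$ a $\mu_\alpha^+$-saturated real closed extension of $F_{<\alpha}$ of cardinality $2^{\mu_\alpha}$ (\cite{ck}, \S5.1). It contains an element $\eps_\alpha>0$ smaller than every positive element of $F_{<\alpha}$. The union $F$ of the chain has cofinality $\kappa$. Let $\mu$ be its cardinality, and put $\lambda=2^\mu$.

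\begin{lemma}\label{size}
The field $\widehat F$ has cardinality $\lambda$.
\end{lemma}

\pf{Lemma \ref{size}}
Density gives the upper bound. Each interval $(a,b)$ of $F_\alpha$ contains $\mu_\alpha$ disjoint nondegenerate closed intervals of length less than $\eps_\alpha$. To see this, take the centres $a+(b-a)u$, for $u\in F_{<\alpha}\cap(0,1)$, and the radius $\min(1,b-a)\eps_\alpha/3$. By saturation, every nested family of nondegenerate intervals with endpoints in $F_{<\alpha}$ has a common open subinterval in $F_\alpha$.

We can therefore build a tree of nested intervals, of height $\kappa$, with $\mu_\alpha$ disjoint choices at stage $\alpha$. Distinct branches determine distinct points of $\widehat F$. The number of branches is
$$\prod_{\alpha<\kappa}\mu_\alpha\geq\prod_{\alpha<\kappa}\mu_{\alpha+1}=\prod_{\alpha<\kappa}2^{\mu_\alpha}=2^\mu.$$
\fin

Let $g$ be a continuous function into $\widehat F$, defined on an open box of some $\widehat F^n$ with vertices in $F^n$. Call $g$ \emph{wild} if, for every subfield $L\subset\widehat F$ of cardinality less than $\lambda$, there is an $x$ such that $x_1,\dots,x_n,g(x)$ are algebraically independent over $L$.

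By density there are at most $\lambda^\mu=\lambda$ wild functions. We diagonalize against them in the manner of Sierpi\'nski and Zygmund. List them as $g_\xi$, with indices $\xi<\lambda$. Choose recursively a point $x^\xi$ such that its coordinates and $g_\xi(x^\xi)$ are algebraically independent over the field generated by $F$ and all earlier coordinates and values. Let $K$ be the relative algebraic closure in $\widehat F$ of the field generated by $F$ and the coordinates of the $x^\xi$. Then $K$ is real closed, has cofinality $\kappa$, and
\begin{equation}\label{escape}
x^\xi\in K^n,\qquad g_\xi(x^\xi)\notin K.
\end{equation}
Fix any o-minimal expansion $\mathcal K$ of $K$.

\begin{lemma}\label{box}
A decreasing sequence of nonempty open sets $U_d\subset K^n$, each definable in $\mathcal K$, has an open box in its intersection.
\end{lemma}

\pf{Lemma \ref{box}}
First, if $A<B$ are countable subsets of $K$, some element lies strictly between them. Indeed, as $\kappa$ is uncountable, there is $\delta>0$ smaller than all differences $b-a$, for $a\in A$ and $b\in B$. Replace each $a$ by an element of $F\cap(a,a+\delta/2)$, and each $b$ by an element of $F\cap(b-\delta/2,b)$. These countably many elements lie in some $F_{<\alpha}$, and the saturation of $F_\alpha$ applies.

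For $n=1$, each $U_d$ has finitely many components. K\"onig's lemma gives a nested sequence of components, and these have a common point by the preceding paragraph. For general $n$, apply this to the first projections, and then use induction on the fibres over the resulting point. We obtain $x\in\bigcap U_d$. Each $U_d$ contains a ball about $x$, and the countably many radii have a positive lower bound.
\fin

The next lemma is due to Fornasiero and to Fr\'econ (see \cite{fr}). We include its short proof.

\begin{lemma}\label{complete}
The structure $\mathcal K$ has an elementary extension whose underlying field is $\widehat F$.
\end{lemma}

\pf{Lemma \ref{complete}}
The elementary extensions in which $K$ is dense have bounded cardinality, and they are closed under unions of elementary chains. Let $K'$ be a maximal one. Suppose that $K'$ has an unrealized cut whose sides come arbitrarily close, and realize it by $b$ in an elementary extension.

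Each element of the definable closure of $K'\cup\{b\}$ has the form $u(b)$, where $u$ is definable over $K'$ and continuous on a compact interval around $b$ with endpoints in $K'$. By uniform continuity, $u(b)$ can be approximated by elements of $K'$ to within any positive element of $K'$. So $K'$ is cofinal, and then dense, in this definable closure. This contradicts maximality. Hence $K'$ is the completion of $K$, which is $\widehat F$.
\fin

\pf{Theorem \ref{dichotomy} ii)}
Let $u$ be a continuous function, definable in $\mathcal K$, on an open set $U\subset K^n$. For $d\geq1$ and $x\in U$, let $I_d(x)$ be the space of polynomials of degree at most $d$ that vanish on the graph of $u$ over some neighbourhood of $x$. Put
$$Z_d=\{x\in U;\ I_d(x)=0\}.$$
These sets are definable and decreasing. We claim that one of them is thin.

Otherwise, by Lemma \ref{box}, they contain a common open box $B$, whose vertices we may take in $F^n$. By Lemma \ref{complete}, $u|_B$ extends to a continuous definable function $g$ on the corresponding box of $\widehat F^n$. By elementarity, the set $\{x;\ P(x,g(x))=0\}$ is thin for every nonzero polynomial $P$ over $\widehat F$.

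Fewer than $\lambda$ thin definable sets cannot cover a box of $\widehat F^n$. Indeed, each has only finitely many first coordinates over which its fibre has interior. An interval has $\lambda$ points by Lemma \ref{size}, so we can avoid all these coordinates and continue by induction on $n$. It follows that $g$ is wild. But $g$ sends the points of $B$ into $K$, contrary to (\ref{escape}). This proves the claim.

Fix $d$ with $Z_d$ thin, and partition $U\setminus Z_d$ into cells on which $\dim I_d(x)$ is constant. We have $I_d(x)\subset I_d(x')$ for $x'$ near $x$. On an open cell, $I_d(x)$ is therefore locally constant, and hence constant. So, outside a thin definable subset of $U$, the graph of $u$ lies in an algebraic hypersurface. By cell decomposition and induction on $n$, every thin definable subset of $K^n$ lies in an algebraic hypersurface.

Finally, let $X$ be a definable subset of a semialgebraic cell $C$. We show that $X$ is semialgebraic, by induction on $\dim C$. After a coordinate projection, we may assume that $C$ is open. The boundary of $X$ is thin, so it lies in a hypersurface $Z$. Decompose $C$ into semialgebraic cells compatible with $Z$. The open cells are definably connected and avoid $Z$, so each is contained in $X$ or disjoint from it. The induction hypothesis applies to the other cells. Hence $\mathcal K$ is not a proper expansion.
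\fin

\begin{remark}\label{sharp}
The diagonal construction and Lemma \ref{complete} also apply to $F=\Ralg$, $\widehat F=\R$ and $\lambda=2^{\aleph_0}$. The same argument shows that a continuous definable function that is algebraic on no subinterval would extend to a wild function. We obtain a real closed subfield of $\R$ on which no o-minimal structure defines such a function. In particular, Theorem \ref{entire} fails for this field, although Theorem \ref{arch} applies to it.
\end{remark}

\end{document}
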